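\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\op}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\Lq}[2]{\|#1\|_{L^{#2}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tP}{\widetilde P}
\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
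\allowdisplaybreaks

\begin{document}
\title{The Exact Order of the Error of Weighted AJIVE:\\ Geometry, Bias and Optimal Reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted AJIVE estimates the $r$-dimensional subspace shared by several noisy matrices by averaging their leading singular projectors. We determine the order of its error configuration by configuration. It is $\op B+(\tr\Sigma+r\op\Sigma)^{1/2}$, where $B$ is a leverage-corrected bias and $\Sigma$ is an explicit matrix built from the weights, the noise levels and the individual subspaces. The upper bound involves no logarithm and no condition number. It needs only that the identifiability gap dominate the weighted mean of the squared single-view errors, and this requirement cannot be weakened. The matching lower bound holds for well-conditioned signals of rank up to a fixed fraction of the dimension, unless one view is grossly overweighted. These results sharpen the main theorem of Li and Lyu (2025) and extend it to the full range of gaps. As consequences, inverse-variance weights are variance-optimal without a constant gap, and we obtain the local minimax rate for heterogeneous views around every geometry in that range.
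\end{abstract}

\section{Introduction}

When the same $n$ units are measured in $K$ ways, one often wants the low-dimensional structure common to all the measurements. The Joint and Individual Variation Explained (JIVE) model \citep{lock} writes the $k$-th view as
\begin{equation}\label{eq:model}
A_k=UV_k^\top+U_kW_k^\top+E_k\in\RR^{n\times d_k},\qquad k\in[K],
\end{equation}
with a joint basis $U$, individual bases $U_k$, loadings $V_k,W_k$ and Gaussian noise $E_k$. Angle-based JIVE (AJIVE; \citealp{feng}) computes a singular projector from each view, averages the projectors, and returns the leading eigenvectors. \citet{yang} analyzed it for homogeneous views. \citet{li} introduced weights for heterogeneous views, proved an error bound for every weight vector, and derived from it the weighting rule HeteroJIVE.

Those results bound the error from above, and they leave its true size open. Write $\eps$ for the error of a single-view SVD and $\theta$ for the gap that separates the joint subspace from the individual ones. A simple configuration shows how much is missing.

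\begin{example}\label{ex:intro}
Let $n\ge18$, let $K$ be even, and let $u,z,z'$ be orthonormal. Take $U=u$ and $U_k=\sqrt{1-\theta}\,z+(-1)^k\sqrt\theta\,z'$ with $0<\theta\le1/2$. Give all views the same dimension, noise level and weight, and orthogonal loadings of lengths $|V_k|=\lambda$, $|W_k|=2\lambda$. The bound of \citet{li} applies only if $K\gtrsim\eps^2\theta^{-2}\log n$, and it contains the term $\eps^2\theta^{-1}\sqrt{\log n/K}$. We show that, for small $\eps$, the expected error
\[
\text{is of order }\ \frac{\eps}{\sqrt K}\sqrt{1+\frac1{n\theta}}\ \text{ for every $K$ if }\theta\ge C\eps^2,
\qquad\text{and tends to $1$ as $K\to\infty$ if }\theta\le\frac{\eps^2}{20}.
\]
\end{example}

\subsection{Main contributions}

\begin{table}[ht]
\centering\small
\caption{Guarantees for equal-weight AJIVE with homogeneous views, bounded ranks and $d_k\asymp n$. The leading term is $\eps\{K^{-1}+(nK\theta)^{-1}\}^{1/2}$ in all three columns. Here $\bar\delta$ is the mean cosine between joint and individual loadings.}\label{tab}
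\medskip
\begin{tabular}{lccc}
\toprule
&\citet{yang}&\citet{li}&This paper\\
\midrule
Gap required&$\eps^2+\eps\sqrt{\log n/K}$&$\eps^2+\eps\sqrt{\log n/K}$&$\eps^2$ (necessary)\\
Further terms&$\eps^2/\{\theta(1\wedge K\theta)\}$&$\eps^2(K^{-1/2}+\bar\delta)/\theta$&the bias $\op B$ only\\
Logarithmic factors&yes&yes&none\\
Upper bound uses conditioning&yes&yes&no\\
Lower bound for AJIVE&worst case&rank one, $\theta\asymp1$&each configuration\\
\bottomrule
\end{tabular}
\end{table}

First, we prove an upper bound for arbitrary weights, ranks and individual subspaces (Theorem~\ref{thm:upper}). It drops one of the two gap conditions of \citet{li} and their condition-number hypothesis. It also shrinks their second-order fluctuation term, by a factor of order $\sqrt n$ when the ranks are bounded. Table~\ref{tab} gives the comparison for equal weights.

Second, we show that nothing more can be gained. Under a mild regularity assumption the bound is attained at each configuration (Theorem~\ref{thm:lower}), and the remaining gap condition is necessary (Proposition~\ref{prop:gap}).

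Third, we show that inverse-variance weights minimize $\Sigma$ in the positive semidefinite order, up to a factor of $8$, without a constant gap (Proposition~\ref{prop:weights}). The minimum is an information bound: it gives the local minimax rate around each geometry, for any profile of view qualities that satisfies the gap condition (Theorem~\ref{thm:minimax}).

Throughout, the ranks are known and the weights are deterministic. We do not analyze weights estimated from the data.

\subsection{Related Work}

The closest works are \citet{li}, \citet{yang} and \citet{song}. The last of these treats two views. It traces the bias of AJIVE to unequal leakage of the empirical singular vectors and proposes a corrected estimator. That estimator needs no condition-number assumption and is minimax optimal for balanced ranks, given a lower bound on the gap. Our main results concern weighted AJIVE itself and any number of views. Weighting without individual components is studied by \citet{baharav}. Projector averaging and common subspaces in related models are studied by \citet{fan}, \citet{zheng} and \citet{agterberg}.

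Several tools are borrowed. We describe invariant subspaces by Riccati equations as in \citet{stewart}. We truncate spectral projectors to Lipschitz functions as in \citet{kl}, and apply the Gaussian inequality of Maurey and Pisier \citep{pisier}. Reflection arguments for the mean of a projector appear in \citet{fan}, and the comparison with block-diagonal loadings comes from \citet{li}. Removing bias by adding imaginary noise goes back to \citet{stefanski} and \citet{novick}.

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\op\cdot$ and $\fro\cdot$ for the operator and Frobenius norms, and $\Lq Zq=(\EE\op Z^q)^{1/q}$. The transpose $^\top$ never includes complex conjugation. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are absolute unless they carry a subscript $M$. The loss is $\err(\hU)=\op{\hU\hU^\top-UU^\top}$.

\section{Preliminaries for JIVE}

\subsection{The JIVE Decomposition}

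In \eqref{eq:model}, $\bar U_k=[U\ U_k]$ has $\bar r_k=r+r_k<n$ orthonormal columns. Put $\bar r=\max_k\bar r_k$ and $n_k=n-\bar r_k$. The matrices $E_k$ are independent with i.i.d.\ $N(0,\sigma_k^2)$ entries. Let $\lambda_k>0$ be any lower bound on the $\bar r_k$-th singular value of the signal $A_k^*=A_k-E_k$, and set
\[
\eps_k=\frac{\sigma_k\sqrt n}{\lambda_k}+\frac{\sigma_k^2\sqrt{nd_k}}{\lambda_k^2},\qquad
P_k=\bar U_k\bar U_k^\top,\qquad Q_k=I-P_k .
\]
The loadings enter through
\[
\Gamma_k=[V_k\ W_k]^\top[V_k\ W_k],\qquad
\delta_k=\op{(V_k^\top V_k)^{-1/2}V_k^\top W_k(W_k^\top W_k)^{-1/2}},
\]
with $\delta_k=0$ if $r_k=0$.

\subsection{Angle-Based Estimation}

Let $\tP_k$ project onto the top $\bar r_k$ left singular vectors of $A_k$. Given weights $w_k\ge0$ that sum to one, the weighted AJIVE estimator $\hU$ consists of the top $r$ eigenvectors of $\sum_kw_k\tP_k$. Views of weight zero play no role, and in Section~\ref{sec:bounds} we assume they have been removed.

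\section{Error Bounds for General and Equal Weights}\label{sec:bounds}

\subsection{Setup and Key Quantities}

Define
\[
\La=\sum_kw_kQ_k,\qquad \theta=1-\Big\|\sum_kw_kU_kU_k^\top\Big\|,\qquad \rho^2=\frac1\theta\sum_kw_k\eps_k^2 .
\]
We assume $\theta>0$. Then $\La$ has kernel $\spn(U)$ and smallest nonzero eigenvalue $\theta$. Negative powers of such matrices are taken on $\spn(U)^\perp$ and vanish on $\spn(U)$. The \emph{leverage} of view $k$ is
\[
h_k=\frac{w_k\tr(Q_k\La^{-1})}{n_k}.
\]
It lies in $[0,1]$, because $w_kQ_k\preceq\La$ implies $w_kQ_k\La^{-1}Q_k\preceq Q_k$. The error is governed by
\begin{align}
B&=\La^{-1}\sum_kw_k(1-h_k)\,U_k\beta_k,\qquad\beta_k=U_k^\top(\EE\tP_k)U,\label{eq:B}\\
\Sigma&=\frac1n\sum_kw_k^2\eps_k^2\,\La^{-1}(Q_k+\eps_k^2I)\La^{-1},\qquad
v_p=\sqrt{\tr\Sigma+(r+p)\op\Sigma}.\label{eq:Sigma}
\end{align}
The single-view bias $\beta_k$ has an explicit leading term. Below, $[\,\cdot\,]_{21}$ is the lower left $r_k\times r$ block.

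\begin{proposition}\label{prop:bias}
Let $\Phi_k=\sigma_k^2\Gamma_k^{-1}+d_k\sigma_k^4\Gamma_k^{-2}$. If $\eps_k$ is below an absolute constant, then
\[
\op{\beta_k+n_k[\Phi_k]_{21}}\lesssim\delta_k\eps_k^3+e^{-cn/\eps_k^2},\qquad n_k\op{[\Phi_k]_{21}}\lesssim\delta_k\eps_k^2 .
\]
If $V_k^\top W_k=0$, then $\beta_k=0$.
\end{proposition}

\subsection{General Weights}

\begin{theorem}\label{thm:upper}
There is an absolute constant $c_0\in(0,1)$ such that, if
\begin{equation}\label{eq:cond}
\max_k\eps_k\le c_0\qquad\text{and}\qquad\rho\le c_0,
\end{equation}
then for every $2\le p\le10\sqrt n$,
\[
\Lq{\err(\hU)}p\lesssim\op B+\sqrt{\tr\Sigma+(r+p)\op\Sigma}.
\]
\end{theorem}

The next corollary is a weaker form that is easier to compare with earlier work.

\begin{corollary}\label{cor:explicit}
Assume \eqref{eq:cond} and $K\le e^n$, and let $M_k=Q_k\La^{-2}Q_k$. With probability at least $1-n^{-10}$,
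\begin{align*}
\err(\hU)\lesssim{}&\sqrt{\frac1n\sum_kw_k^2\eps_k^2\big\{\tr M_k+(r+\log n)\op{M_k}\big\}}\\
&+\frac1\theta\sqrt{\frac{\bar r+\log n}n\sum_kw_k^2\eps_k^4}+\frac1\theta\sum_kw_k\delta_k\eps_k^2 .
\end{align*}
If the $V_k$ are multiplied by independent uniform signs, then for every $K$ the bound holds with probability at least $1-2n^{-10}$ after replacing the last term by $\theta^{-1}(\log n\sum_kw_k^2\delta_k^2\eps_k^4)^{1/2}$.
\end{corollary}

\paragraph{Connection with \citet{li}.}
Their Theorems 3--5 assume \eqref{eq:cond} and two further conditions:
\[
\theta\gtrsim\Big(\log n\sum_kw_k^2\eps_k^2\Big)^{1/2},\qquad \frac{\op{A_k^*}}{\lambda_k}\cdot\frac{\sigma_k\sqrt n}{\lambda_k}\le c .
\]
Their probability bound is void for $K>e^n$. Where Corollary~\ref{cor:explicit} has $\tr M_k+(r+\log n)\op{M_k}$, they have $(\tr M_k+\bar r_k\op{M_k})\log n$. Where it has $(\bar r+\log n)/n$, they have $\log n$. Their sign-symmetric loadings reduce, after conditioning, to the second statement of the corollary.

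The factors $1-h_k$ in \eqref{eq:B} do not appear in their bias term. Deleting these factors changes $B$ by $O\{\theta^{-1}(\sum_kw_k^2\eps_k^2)^{1/2}v_0\}$; see Section~\ref{pf:upper}. So the leverages can matter only in the range of gaps that is new here.

\subsection{A Matching Lower Bound for AJIVE}

\begin{assumption}\label{ass}
For some $M\ge1$: (i) $\op{A_k^*}\le M\lambda_k$ for all $k$; (ii) $n\ge9\bar r$; and (iii) $\sum_kw_k^2\eps_k^4\le M\sum_{k:\,w_k\le1/2}w_k^2\eps_k^4$.
\end{assumption}

Condition (iii) holds whenever no weight exceeds $1/2$. It also holds, with $M=5$, for the HeteroJIVE weights on two or more views. Nothing is assumed about the arrangement of the $U_k$ or about the signs of the loadings.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass} there is $c_M>0$, depending only on $M$, such that $\max_k\eps_k\le c_M$ and $\rho\le c_M$ imply
\[
c_M\Big(\op B+\sqrt{\tr\Sigma+r\op\Sigma}\Big)\le\EE\err(\hU)\le C\Big(\op B+\sqrt{\tr\Sigma+r\op\Sigma}\Big).
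\]
\end{theorem}

Proposition 1 of \citet{li} gives a lower bound of order $\eps^2$ for rank one, equal weights, $\theta\asymp1$ and $K\gtrsim\log n$, under a sign-alignment condition. Theorem~\ref{thm:lower} gives a criterion that is necessary and sufficient: along any sequence of models that it covers, weighted AJIVE is consistent if and only if $\op B\to0$ and $v_0\to0$.

The condition on $\rho$ is sharp up to its constant.

\begin{proposition}\label{prop:gap}
In Example~\ref{ex:intro}, let $\eps$ be below an absolute constant and let $\rho^2=\eps^2/\theta\ge20$. As $K\to\infty$ with everything else fixed, $B=0$ and $\Sigma\to0$, but $\err(\hU)\to1$ almost surely.
\end{proposition}

\subsection{Equal Weights}

\begin{corollary}\label{cor:equal}
Let $w_k=1/K$ and $\eps_k=\eps\le c_0\sqrt\theta$ for all $k$, and let $r_{\rm avg}=K^{-1}\sum_kr_k$. Then
\[
\EE\err(\hU)\lesssim\op B+\eps\sqrt{\frac{\tr\La^{-1}+r/\theta}{nK}}\le\op B+\eps\sqrt{\frac1K+\frac{r+r_{\rm avg}}{nK\theta}} .
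\]
Under the hypotheses of Theorem~\ref{thm:lower}, the first inequality can be reversed up to a factor depending on $M$.
\end{corollary}

\paragraph{Connection with \citet{yang}.}
For $r_k=r$, the last square-root term is their minimax lower bound. With orthogonal loadings $B=0$, so unmodified AJIVE attains that bound up to an absolute constant, for all $K$ and all $\theta\ge\eps^2/c_0^2$.

\section{Weight Selection and Minimax Optimality}

\subsection{Explicit Weights and Optimality}

Define the information matrix
\[
\cI=n\sum_k\eps_k^{-2}Q_k,
\]
and let $\mu$ be its smallest eigenvalue on $\spn(U)^\perp$. Call $w$ \emph{inverse-variance} if it gives weight zero to the views with $\eps_k>c_0$ and the numbers $w_k\eps_k^2$ agree within a factor of $2$ on the other views. When all $\eps_k\le c_0$, this includes the HeteroJIVE weights $w_k\propto\{\eps_k^2(1+\eps_k^2)\}^{-1}$.

\begin{proposition}\label{prop:weights}
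Every weight vector with $\theta>0$ has $\Sigma\succeq\cI^{-1}$. If $\mu\ge4c_0^{-2}nK$, then inverse-variance weights satisfy \eqref{eq:cond} and $\Sigma\preceq8\,\cI^{-1}$.
\end{proposition}

Proposition 3 of \citet{li} shows that the HeteroJIVE weights are optimal for their squared upper bound within a factor of $\theta^{-2}$. For the actual variance term, that factor is an absolute constant.

\subsection{The Local Minimax Rate}

Fix a reference model with projectors $P_k^0$, information matrix $\cI_0$ and eigenvalue $\mu_0$. Let $\cN$ be the set of models \eqref{eq:model} with the same $r,r_k,d_k,\sigma_k,\lambda_k$ and with $\op{P_k-P_k^0}\le\eps_k$ for every $k$. Let $\cN_\perp\subset\cN$ consist of those with $V_k^\top W_k=0$ for all $k$.

On $\cN$ the bias may dominate the error of $\hU$. When the $\sigma_k$ are known, it can be removed by running the same algorithm over the complex numbers.
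\begin{enumerate}
\item Set $\check A_k=A_k+\mathrm iE_k'$, where $E_k'$ is a simulated independent copy of $E_k$.
\item Let $\check P_k$ be the spectral projector of $\check A_k\check A_k^\top$ for the $\bar r_k$ eigenvalues of largest real part. Replace it by $0$ if it is undefined or has norm above $2$.
\item Let $\check P$ be the spectral projector of $\sum_kw_k\check P_k$ for the $r$ eigenvalues of largest real part. Return the top $r$ eigenvectors $\check U$ of $\operatorname{Re}\check P$, or any basis if $\check P$ is undefined.
\end{enumerate}

\begin{theorem}\label{thm:minimax}
Suppose $\mu_0\ge16c_0^{-2}nK$, and put $\psi^2=\tr\cI_0^{-1}+r\op{\cI_0^{-1}}$.
\begin{enumerate}
\item[(i)] Every estimator $U'$ has $\sup_{\cN_\perp}\EE\err(U')^2\gtrsim\psi^2$.
\item[(ii)] With inverse-variance weights, $\sup_{\cN_\perp}\EE\err(\hU)^2\lesssim\psi^2$.
\item[(iii)] With inverse-variance weights and $K\le e^n$, $\sup_{\cN}\EE\err(\check U)^2\lesssim\psi^2$.
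\end{enumerate}
\end{theorem}

\paragraph{Connection with \citet{song}.}
Their lower bound, like that of \citet{yang}, is a worst case over geometries with a given gap. Theorem~\ref{thm:minimax} holds around each geometry and involves the whole spectrum of $\cI_0$. It allows unequal ranks, dimensions and noise levels across many views. Their two-view result also covers gaps below the squared single-view error, which Theorem~\ref{thm:minimax} does not.

\newpage
\appendix
\begin{center}\Large\bf Supplementary Material\end{center}

\section{Summary}

Section~\ref{sec:proofs} proves the theorems, propositions and corollaries from five lemmas. Those lemmas are proved in Section~\ref{sec:lemmas}, with the help of a concentration inequality given in Section~\ref{sec:tech}.

Earlier analyses expand $\hU\hU^\top$ in a series, which needs $\op{\sum_kw_k(\tP_k-P_k)}$ to be smaller than $\theta$. Under \eqref{eq:cond} this norm can be far larger. We complete a square instead. The first-order part of the perturbation then becomes a congruence close to the identity, and what is left has size $\rho^2\theta$. One remainder term is still not small, and we control it by interpolating between two powers of $\La$ at a scale set by the target rate (Lemma~\ref{lem:det}).

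\section{Proofs of Theorems and Propositions}\label{sec:proofs}

After dividing $A_k$ by $\sigma_k$, we may assume $\sigma_k=1$. Put
\[
s_k=\frac{\eps_k}{\sqrt n},\qquad a=\max_kw_k\eps_k^2,\qquad\alpha^2=\frac1n\sum_kw_k^2\eps_k^4,\qquad S=\sum_kw_k^2s_k^2Q_k .
\]
Then
\begin{equation}\label{eq:basic}
\Sigma=\La^{-1}S\La^{-1}+\alpha^2\La^{-2},\qquad S\preceq\frac an\La,\qquad a\le\sqrt n\,\alpha,\qquad\Sigma\preceq(1+\rho^2)\frac an\La^{-1}.
\end{equation}
The last bound uses $\alpha^2\le a\rho^2\theta/n$ and $\theta\La^{-2}\preceq\La^{-1}$.

Let $\Delta_k=\tP_k-P_k$ and $L_k=-P_k\Delta_kP_k$. When convenient we regard $L_k$ as an $\bar r_k\times\bar r_k$ matrix in the basis $\bar U_k$, so that $\beta_k=-[\EE L_k]_{21}$. Since $\tP_k$ is symmetric and idempotent, $\Delta_k=P_k\Delta_k+\Delta_kP_k+\Delta_k^2$. Hence
\begin{equation}\label{eq:id}
L_k=P_k\Delta_k^2P_k,\qquad Q_k\Delta_kQ_k=Q_k\Delta_k^2Q_k,\qquad(Q_k\Delta_kP_k)^\top(Q_k\Delta_kP_k)=L_k-L_k^2 .
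\end{equation}

\begin{lemma}[One view]\label{lem:one}
Let $\eps_k\le c_0$ and $2\le q\le40\sqrt n$, and drop the index $k$ except in $n_k$. There are functions $\zeta\ge0$ and $\chi\in[0,1]$ of $E$ such that, with $\Delta^g=\chi\Delta$ and $\Delta^b=(1-\chi)\Delta$, the following hold.
\begin{enumerate}
\item[(a)] $\op\Delta\lesssim\zeta\wedge1$, $\Lq\zeta q\lesssim\eps$, and $\PP\{\op\Delta^2>Cs^2(n+t)\}\le e^{-t}$ for $t\ge0$.
\item[(b)] $\PP(\chi\ne1)\le e^{-c/s^2}$ and $\Lq{\Delta^b}q\lesssim s^3$.
\item[(c)] $\Delta^g$ is Lipschitz in $E$. For unit $x,y$, $|\nabla(x^\top\Delta^gy)|\lesssim s$ and $|\nabla(\chi\,x^\top Ly)|\lesssim s\zeta$.
\item[(d)] If $O$ is orthogonal and $OP=P$, then $E\mapsto OE$ preserves $\chi$ and sends $\Delta$ to $O\Delta O^\top$.
\item[(e)] $\op{\EE L-n_k\Phi}\lesssim\eps^3$, and $\op{\EE L^j}\lesssim n_ks^2\eps^{2j-2}$ for $j=1,2$.
\item[(f)] Suppose $\op{A^*}\le M\lambda$, $n_k\ge n/2$ and $\eps\le c_M$. If $y=Py$ is a unit vector and $z\perp y$, then $\Var(z^\top Q\Delta y)\ge c_Ms^2|Qz|^2$ and $\Var(z^\top Ly)\ge c_Ms^2\eps^2|Pz|^2$.
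\end{enumerate}
\end{lemma}

For the aggregation step, define
\begin{gather*}
J=\sum_kw_kQ_k\Delta_kP_k,\qquad G=\La^{-1/2}J,\qquad N=\sum_kw_kL_k,\qquad\tau^2=\frac1\theta\sum_kw_k\op{\Delta_k}^2,\\
X_1=\La^{-1}JU,\qquad X_2=\La^{-1}(G^\top G-N)U .
\end{gather*}
For $v>0$, let $\Theta=(v\La/\theta)^{1/2}+v\La/\theta$ and $\xi=\op{\Theta^{-1}J\La^{-1}}$.

\begin{lemma}[Deterministic expansion]\label{lem:det}
Let the $\tP_k$ be any real or complex matrices with $\tP_k^\top=\tP_k^2=\tP_k$. There is an absolute constant $c_1\in(0,1/4)$ with the following property. If $\tau\le c_1$, then $r$ eigenvalues of $\sum_kw_k\tP_k$ have strictly larger real parts than the others. Their invariant subspace is $\spn(U+X)$, where $U^\top X=0$, $\op X\le2\tau$ and
\begin{equation}\label{eq:expansion}
\op{X-X_1-X_2}\lesssim\tau\big\{\op{X_1}+\op{X_2}+(1+\xi^2)v\big\}.
\end{equation}
\end{lemma}

We set $X=0$ when $\tau>c_1$. Then \eqref{eq:expansion} holds on the whole sample space.

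\begin{lemma}[Moments]\label{lem:mom}
Assume \eqref{eq:cond}, let $2\le p\le10\sqrt n$, and take $v=v_p$. Then
\begin{gather}
\Lq{X_1}{2p}+\Lq{X_2-\EE X_2}{2p}\lesssim v,\quad\Lq\xi{4p}\lesssim1,\quad\Lq\tau{2p}\lesssim\rho,\quad\PP(\tau>c_1)^{1/p}\lesssim v,\notag\\
\EE[X_2\mid L_1,\dots,L_K]=-\La^{-1}\sum_kw_k\big\{(1-h_k)L_k+h_kL_k^2\big\}U.\label{eq:mean}
\end{gather}
The same holds for complex symmetric idempotents $\tP_k$ that are functions of independent standard Gaussian arrays and satisfy Lemma~\ref{lem:one}(a)--(d).
\end{lemma}

\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}

On $\{\tau\le c_1\}$ we have $\err(\hU)=\op X/(1+\op X^2)^{1/2}$. Therefore
\begin{equation}\label{eq:errX}
\op X/2\le\err(\hU)\le\op X+1(\tau>c_1).
\end{equation}
Lemmas~\ref{lem:det} and~\ref{lem:mom} now give
\begin{equation}\label{eq:pre}
\Lq{\err(\hU)}p\lesssim\op{\EE X_2}+v_p .
\end{equation}
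Since $h_kn_k=w_k\tr(Q_k\La^{-1})\le\sqrt n\,w_k\fro{\La^{-1}Q_k}$,
\begin{equation}\label{eq:lev}
\sum_k(h_kn_ks_k)^2\le n\tr\Sigma .
\end{equation}
By definition, $B=-\La^{-1}\sum_kw_k(1-h_k)(\EE L_k)U$. So \eqref{eq:mean}, Lemma~\ref{lem:one}(e) and \eqref{eq:lev} yield
\[
\op{\EE X_2-B}\lesssim\frac1\theta\sum_kw_k(h_kn_ks_k)s_k\eps_k^2\le\frac{v_0}\theta\sum_kw_k\eps_k^3\le\rho^2v_0 .
\]
This proves the theorem.\qed

\medskip
In the same way, Lemma~\ref{lem:one}(e), \eqref{eq:lev} and Cauchy--Schwarz give $\sum_kw_kh_k\op{\beta_k}\lesssim(\sum_kw_k^2\eps_k^2)^{1/2}v_0$. This justifies the remark after Corollary~\ref{cor:explicit}.

\subsection{Proof of Theorem \ref{thm:lower}}

Take $p=2$, and note that $v_0\asymp v_2\asymp v_4$. By \eqref{eq:expansion}, Cauchy--Schwarz and the bounds above,
\begin{equation}\label{eq:rem}
\Lq{X-X_1-X_2}2\lesssim\rho\,(\op B+v_0).
\end{equation}
Replace every $E_k$ by $(P_k-Q_k)E_k$. This preserves the law of the data, changes the sign of $X_1$ and fixes $X_2$. Hence
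\[
\Lq{X_1+X_2}2\ge\max(\Lq{X_1}2,\Lq{X_2}2).
\]
Let $X_3=-\La^{-1}\sum_kw_k(1-h_k)L_kU$, so that $\EE X_3=B$. As $n_k\ge n/2$, \eqref{eq:lev} gives $h_k\eps_k\le2v_0$. Also $\Lq{L_k^2}2\le\Lq{\Delta_k}8^4\lesssim\eps_k^4$. Jensen's inequality and \eqref{eq:mean} therefore give
\[
\Lq{X_2}2\ge\Lq{X_3}2-C\rho^2v_0,\qquad\Lq{X_3}2\ge\op B .
\]

We claim that $h_k\le5/6$ whenever $w_k\le1/2$. The matrix $\sum_jw_jU_jU_j^\top$ has trace at most $\bar r$, so at most $4\bar r$ eigenvalues of $\La^{-1}$ exceed $4/3$. Thus at most $4\bar r\le n_k/2$ of the $n_k$ eigenvalues of $w_kQ_k\La^{-1}Q_k$ on the range of $Q_k$ exceed $2/3$. None exceeds $1$, and the claim follows.

Fix $x\in\RR^n$ and a unit $y\in\RR^r$, and put $z=\La^{-1}x$. Then $z\perp Uy$. By independence of the views, Lemma~\ref{lem:one}(f) and Assumption~\ref{ass}(iii),
\begin{align*}
\Var(x^\top X_1y)+\Var(x^\top X_3y)
&\gtrsim_M\sum_kw_k^2s_k^2|Q_kz|^2+\sum_{k:\,w_k\le1/2}w_k^2s_k^2\eps_k^2|P_kz|^2\\
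&\gtrsim z^\top Sz+\sum_{k:\,w_k\le1/2}w_k^2s_k^2\eps_k^2|z|^2\ \gtrsim_M\ x^\top\Sigma x .
\end{align*}
Sum this over an orthonormal basis of vectors $x$ with $y$ fixed. Separately, sum it over an orthonormal basis of vectors $y$, with $x$ a top eigenvector of $\Sigma$. We obtain
\[
\Lq{X_1}2^2+\Lq{X_3}2^2\gtrsim_M\max(\tr\Sigma,r\op\Sigma).
\]
For $\rho$ small in terms of $M$, these bounds, \eqref{eq:errX} and \eqref{eq:rem} give $\Lq{\err(\hU)}2\gtrsim_M\op B+v_0$. Finally, H\"older's inequality gives $\Lq{\err}2^3\le\Lq{\err}1\Lq{\err}4^2$, and Theorem~\ref{thm:upper} with $p=4$ completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:bias}}

We use the notation of Section~\ref{pf:one}. Let $\Gamma_0$ be the block-diagonal part of $\Gamma$. Then $\Gamma_0\succeq\lambda^2I$, and $\Gamma=\Gamma_0^{1/2}(I+T)\Gamma_0^{1/2}$ with $T$ symmetric and $\op T=\delta<1$. Choose $D=\Gamma_0^{1/2}(I+T)^{1/2}$ and put $\Omega_0=\lambda\Gamma_0^{-1/2}=(I+T)^{1/2}\Omega$. Both $\Omega$ and $\Omega_0$ have norm at most $1$, and $\op{\Omega-\Omega_0}\le\delta$. Consequently $\Phi=\lambda^{-2}\Omega^\top\Omega+d\lambda^{-4}(\Omega^\top\Omega)^2$ is within $4\delta s^2$ of a block-diagonal matrix. This is the second bound.

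Consider the signal $\bar U\Gamma_0^{1/2}R^\top$ with the same noise. It has the same $Z$ and $\chi$. Let $R_1$ be the first $r$ columns of $R$. The map $A\mapsto(I-2UU^\top)A(I-2R_1R_1^\top)$ fixes this signal, and preserves $\chi$ and the law of $E$. It changes the sign of the $(2,1)$ blocks of $L$ and $f_3$. Hence $\beta=0$ when $\Gamma=\Gamma_0$, and in general $[\EE\chi f_3(\Omega_0,Z)]_{21}=0$. By \eqref{eq:cauchy},
\[
\op{\EE\chi\{f_3(\Omega,Z)-f_3(\Omega_0,Z)\}}\lesssim\delta\,\EE\zeta^3\lesssim\delta\eps^3 .
\]
The first bound follows, because $\EE L-n_k\Phi=\EE f_3$ and $\op{\EE(1-\chi)f_3}\lesssim e^{-c/s^2}$ by \eqref{eq:badrem}.\qed

\subsection{Proofs of Corollaries \ref{cor:explicit} and \ref{cor:equal}}

Apply Theorem~\ref{thm:upper} with $p=10\log n$, followed by Markov's inequality. For every $k$ we have $\tr\La^{-2}\le\tr M_k+r_k\theta^{-2}$. Substituting this into \eqref{eq:Sigma} bounds $v_p$ by the first two terms of Corollary~\ref{cor:explicit}. Proposition~\ref{prop:bias} gives $\op{\beta_k}\lesssim\delta_k\eps_k^2+e^{-c/s_k^2}$. If $K\le e^n$ and $c_0^2\le c$, then $K\le e^{c/s_k^2}$ for all $k$, so
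\begin{equation}\label{eq:exp}
\frac1\theta\sum_kw_ke^{-c/s_k^2}\le\frac1\theta\Big(\sum_kw_k^2Ke^{-2c/s_k^2}\Big)^{1/2}\lesssim\frac1\theta\Big(\sum_kw_k^2s_k^4\Big)^{1/2}\le\frac\alpha\theta\le v_0 .
\end{equation}
This proves the first statement.

Changing the sign of $V_k$ conjugates the law of $\tP_k$ by $I-2UU^\top$, and so changes the sign of $\beta_k$. With random signs, $B$ is a matrix Rademacher series. By \citet{tropp}, $\op B\lesssim\theta^{-1}(\log n\sum_kw_k^2\op{\beta_k}^2)^{1/2}$ with probability at least $1-n^{-10}$. The exponential terms contribute $O(\sqrt p\,\alpha/\theta)=O(v_p)$. This proves the second statement.

In Corollary~\ref{cor:equal}, $S=\eps^2\La/(nK)$. By \eqref{eq:basic}, $\Sigma$ lies between $\eps^2\La^{-1}/(nK)$ and twice that matrix. Write the nonzero eigenvalues of $\La$ as $1-t_j$, where $t_j\ge0$ and $\sum_jt_j=r_{\rm avg}$. Then $\tr\La^{-1}=n-r+\sum_jt_j/(1-t_j)\le n+r_{\rm avg}/\theta$.\qed

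\subsection{Proof of Proposition \ref{prop:gap}}

Proposition~\ref{prop:bias} gives $B=0$ and $\EE L_k=\diag(l_1,l_2)$. Also $\Sigma$ is proportional to $1/K$. We have $\Phi_{11}\ge s^2/2$ and $\Phi_{22}\le\Phi_{11}/4$, so Lemma~\ref{lem:one}(e) yields
\[
l_1-l_2\ge\tfrac38(n-2)s^2-C\eps^3\ge\eps^2/10>\theta .
\]
By the strong law, $K^{-1}\sum_k(I-\tP_k)$ converges to $\La_\infty=I-(\EE\tP_1+\EE\tP_2)/2$. Lemma~\ref{lem:one}(d) gives $Q_k(\EE\tP_k)P_k=0$. Hence $\La_\infty u=l_1u$, whereas $z^\top\La_\infty z\le l_2+\theta<l_1$ because $|Q_kz|^2=\theta$. The bottom eigenspace of $\La_\infty$ is therefore orthogonal to $u$, and $u^\top\hU\to0$.\qed

\subsection{Proof of Proposition \ref{prop:weights}}

For $x\perp\spn(U)$, Cauchy--Schwarz gives
\[
x^\top\cI^{-1}x=\sum_kw_k\langle Q_k\cI^{-1}x,Q_k\La^{-1}x\rangle\le(x^\top\cI^{-1}x)^{1/2}(x^\top\La^{-1}S\La^{-1}x)^{1/2}.
\]
Thus $\Sigma\succeq\cI^{-1}$. The views with $\eps_k>c_0$ contribute to $\cI$ a matrix of norm at most $nK/c_0^2\le\mu/4$. Inverse-variance weights satisfy $w_k\ge a/(2\eps_k^2)$ on the other views, so $\La\succeq a\cI/(4n)$. Therefore $\rho^2\le Ka/\theta\le4nK/\mu\le c_0^2$, and \eqref{eq:basic} gives $\Sigma\preceq2(a/n)\La^{-1}\preceq8\,\cI^{-1}$.\qed

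\subsection{Proof of Theorem \ref{thm:minimax}}

We need two more lemmas.

\begin{lemma}\label{lem:complex}
If $\eps_k\le c_0$, then Lemma~\ref{lem:one}(a)--(d) hold with $\check P_k$ in place of $\tP_k$ and $(E_k,E_k')$ in place of $E_k$. The corresponding $L_k$ satisfies $\op{\EE L_k}+\op{\EE L_k^2}\lesssim e^{-c/s_k^2}$.
\end{lemma}

\begin{lemma}\label{lem:hell}
Let $P=\bar U\bar U^\top$ be an orthogonal projector of rank $m\le d$. Let $p_P$ be the density of $\lambda\bar UR^\top+E$, where $E$ is standard Gaussian and $R$ is an independent uniform $d\times m$ matrix with orthonormal columns. With $s=\lambda^{-1}+\sqrt d\lambda^{-2}$, every smooth path of such projectors satisfies
\[
\Big\{\int\big(\sqrt{p_{P(1)}}-\sqrt{p_{P(0)}}\big)^2\Big\}^{1/2}\lesssim s^{-1}\int_0^1\fro{\dot P(t)}\,dt .
\]
\end{lemma}

\emph{Upper bounds.} The matrix $\cI$ is the Gram matrix of the stack of the blocks $s_k^{-1}Q_k$. On $\cN$ this stack is within $\sqrt{nK}\le\sqrt{\mu_0}/2$ of the reference stack in operator norm. By Weyl's inequality, the top $n-r$ eigenvalues of $\cI$ and $\cI_0$ agree within a factor of $4$. So Proposition~\ref{prop:weights} applies throughout $\cN$ and gives $v_2\lesssim\psi$. Part (ii) follows from Theorem~\ref{thm:upper}, as $B=0$ on $\cN_\perp$.

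For (iii), apply Lemmas~\ref{lem:det} and~\ref{lem:mom} to the $\check P_k$. A spectral projector of a symmetric matrix is a polynomial in that matrix, and so is symmetric. On $\{\tau\le c_1\}$ this gives $\check P=(U+X)(I+X^\top X)^{-1}(U+X)^\top$. Hence $\op{\operatorname{Re}\check P-UU^\top}\lesssim\op X$, and $\err(\check U)\lesssim\op X$ by the Davis--Kahan theorem. Thus \eqref{eq:pre} holds for $\check U$. By \eqref{eq:mean}, Lemma~\ref{lem:complex} and \eqref{eq:exp}, $\op{\EE X_2}\lesssim v_0$.

\emph{Lower bound.} Let $(\mu_j,z_j)$, $j\le n-r$, be the eigenpairs of $\cI_0$ with nonzero eigenvalues, ordered so that $\mu_1=\mu_0$. For a small absolute constant $\gamma\le1$, consider either of the families of $n\times r$ matrices
\[
Y_j=\gamma\mu_j^{-1/2}z_je_1^\top\quad(j\le n-r),\qquad\text{or}\qquad Y_j=\gamma\mu_1^{-1/2}z_1e_j^\top\quad(j\le r).
\]
For a sign vector $\omega$, let $Y_\omega=\sum_j\omega_jY_j$. Then $\fro{\cI_0^{1/2}Y_\omega}\le\sqrt n$, so $\op{Y_\omega}\le1$ and $\op{Q_k^0Y_\omega}\le\eps_k$.

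Take the joint subspace to be $\spn(U^0+Y_\omega)$. Take the $k$-th signal space to be $\spn(U^0+Y_\omega,U_k^0)$, which is the graph of $[Q_k^0Y_\omega\ \ 0]$ over $\bar U_k^0$. The map from a matrix to the projector onto its graph is $1$-Lipschitz in operator norm and $\sqrt2$-Lipschitz in Frobenius norm. Draw the signals independently across views as in Lemma~\ref{lem:hell}. Every model so obtained lies in $\cN_\perp$.

Squared Hellinger distances are subadditive over independent views. If $\omega$ and $\omega'$ differ only in coordinate $j$, Lemma~\ref{lem:hell} along the segment between them bounds the squared Hellinger distance between the two laws by
\[
C\sum_ks_k^{-2}\fro{Q_k^0Y_j}^2=C\fro{\cI_0^{1/2}Y_j}^2=C\gamma^2\le1 .
\]
So, for uniform $\omega$, every guess of $\omega_j$ is wrong with probability at least $c$.

The matrix $Y_\omega$ has rank one, and its norm $t$ does not depend on $\omega$. Hence $Y_\omega=(1+t^2)(I-U^0U^{0\top})UU^\top U^0$. Define $Y'$ by the same formula with $U'$ in place of $U$. For either family,
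\[
4\err(U')^2\ge\op{Y'-Y_\omega}^2\ge\sum_j\frac{\langle Y'-Y_\omega,Y_j\rangle^2}{\fro{Y_j}^2}\ge\sum_j\fro{Y_j}^2\,1\{\operatorname{sign}\langle Y',Y_j\rangle\ne\omega_j\}.
\]
As in Assouad's lemma, the Bayes risk is at least $c\sum_j\fro{Y_j}^2$. This sum equals $\gamma^2\tr\cI_0^{-1}$ for the first family and $\gamma^2r\op{\cI_0^{-1}}$ for the second.\qed

\section{Proofs of Lemmas}\label{sec:lemmas}

Auxiliary symbols in this section are local to each proof.

\subsection{Proof of Lemma \ref{lem:one}}\label{pf:one}

\emph{A holomorphic representation.} Choose any square $D$ with $DD^\top=\Gamma$. Then $A^*=\bar UDR^\top$, where $R=[V\ W]D^{-\top}$ has orthonormal columns. Put $\Omega=\lambda D^{-1}$, so that $\op\Omega\le1$. In the basis $[\bar U\ \bar U_\perp]$, write
\[
Z_1=\frac{ER}\lambda=\begin{bmatrix}Z_a\\Z_b\end{bmatrix},\qquad
Z_2=\frac{EE^\top-dI}{\lambda^2}=\begin{bmatrix}Z_{11}&Z_{21}^\top\\Z_{21}&Z_{22}\end{bmatrix}.
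\]
Let $Z=(Z_1,Z_2)$ and $\zeta=\op Z:=\op{Z_1}+\op{Z_2}$. With $\Xi=\Omega Z_a+Z_a^\top\Omega^\top+\Omega Z_{11}\Omega^\top$ and $F=Z_b+Z_{21}\Omega^\top$,
\begin{equation}\label{eq:block}
\frac{AA^\top-dI}{\lambda^2}=\begin{bmatrix}\Omega^{-1}(I+\Xi)\Omega^{-\top}&\Omega^{-1}F^\top\\F\Omega^{-\top}&Z_{22}\end{bmatrix}.
\end{equation}
The graph of $Y=H\Omega$ is invariant under this matrix if and only if
\[
H=F-H\Xi+(Z_{22}-HF^\top)H\Omega\Omega^\top .
\]
This equation does not involve $\Omega^{-1}$, which is why no condition number appears.

Allow complex $\Omega$ and $Z$, with $Z_2$ symmetric, $\op\Omega<2$ and $\op Z<c_2$ for a small absolute $c_2$. The right side is then a contraction of the unit ball in $H$. Its iterates from $0$ are polynomials in $(\Omega,Z)$ and converge uniformly. So the fixed point is holomorphic, and $H=F+O(\op Z^2)$.

Now let $\Omega$ be real and invertible with $\op\Omega\le1$. The right side of \eqref{eq:block} acts on the graph as $\Omega^{-1}(I+\Xi+F^\top H\Omega\Omega^\top)\Omega^{-\top}$, whose Hermitian part is at least $I/2$. It acts on the quotient as $Z_{22}-HF^\top$, which has norm below $1/2$. The spectral projector for the eigenvalues of largest real part is symmetric and has the graph as its range. It therefore equals
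\begin{equation}\label{eq:proj}
\begin{bmatrix}I\\Y\end{bmatrix}(I+Y^\top Y)^{-1}\begin{bmatrix}I&Y^\top\end{bmatrix}.
\end{equation}
For every $E$, define $f_2=\bar U_\perp^\top\Delta\bar U-F\Omega$ and $f_3=L-(F\Omega)^\top F\Omega$. By \eqref{eq:proj}, when $\op Z<c_2$ the matrices $\Delta,L,f_2,f_3$ are given by holomorphic functions of $(\Omega,Z)$. These are $O(\op Z^j)$ with $j=1,2,2,3$, respectively. For any such function $f$, Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\op{\partial_Zf}\lesssim\op Z^{j-1},\qquad\op{\partial_\Omega f}\lesssim\op Z^j\qquad(\op\Omega\le1,\ \op Z\le c_2/3).
\end{equation}
Let $\chi$ be the function of $\zeta$ that equals $1$ on $[0,c_2/12]$, equals $0$ on $[c_2/6,\infty)$, and is affine in between.

\emph{Parts (a) and (b).} With probability at least $1-e^{-t}$,
\[
\op{ER}\lesssim\sqrt{n+t},\qquad\op{EE^\top-dI}\lesssim\sqrt{d(n+t)}+n+t
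\]
\citep[Theorems 4.4.5 and 4.6.1]{vershynin}. On this event $\zeta\lesssim s\sqrt{n+t}+s^2(n+t)$. Together with \eqref{eq:proj} and $\op\Delta\le1$, this gives (a). Taking $t=c/s^2$ gives $\PP(\chi\ne1)\le e^{-c/s^2}$. As $qs\le40$, we get $\Lq{\Delta^b}q\le e^{-c/(40s)}\lesssim s^3$. Since $\op{f_j}\lesssim1+\zeta^2$ always, we also get
\begin{equation}\label{eq:badrem}
\Lq{(1-\chi)f_j}2\lesssim e^{-c/s^2},\qquad j=2,3 .
\end{equation}

\emph{Parts (c) and (d).} On $\{\zeta\le1\}$ we have $\op E^2\le d+\lambda^2$. There the derivative of $E\mapsto Z$, from the Frobenius norm to $\op\cdot$, is at most $\lambda^{-1}+2\op E\lambda^{-2}\le3s$. By \eqref{eq:cauchy}, each of the four functions satisfies
\begin{equation}\label{eq:grad}
|\nabla(\chi\,x^\top fy)|\lesssim s\zeta^{j-1}
\end{equation}
for unit $x,y$. This contains (c). Part (d) holds because $OA^*=A^*$ and $\zeta$ is invariant. In particular, $O=P-Q$ shows that $Q\Delta^gP$ and $Q\Delta^bP$ have symmetric laws.

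\emph{Part (e).} We have $F\Omega=(\bar U_\perp^\top E)(\bar U^\top A)^\top\Gamma^{-1}$. Given $\bar U^\top A$, its $n_k$ rows are i.i.d.\ $N(0,\widehat\Phi)$, where
\[
\widehat\Phi=\Gamma^{-1}\{dI+D(I+\Xi)D^\top\}\Gamma^{-1},\qquad\EE\widehat\Phi=\Phi .
\]
So $\EE L-n_k\Phi=\EE f_3$, which has norm $O(\eps^3)$ by (a) and \eqref{eq:badrem}. Next, $0\preceq L\preceq I$, and $\op L\le1/2$ when $\chi=1$. By \eqref{eq:id}, for unit $y$,
\[
y^\top L^jy\le2\op\Delta^{2j-2}|Q\Delta^gPy|^2+1(\chi\ne1).
\]
The $n_k$ coordinates of $Q\Delta^gPy$ are centered and $Cs$-Lipschitz, so $|Q\Delta^gPy|^2$ has $L^2$ norm $O(n_ks^2)$. Cauchy--Schwarz finishes (e).

\emph{Part (f).} Here $\Phi\succeq s^2I/(2M^4)$. The event $\op\Xi\le1/2$ depends only on $\bar U^\top A$, has probability at least $1/2$, and implies $\widehat\Phi\succeq\Phi/2$. For unit $x,y$, the conditional variance of $x^\top F\Omega y$ is $y^\top\widehat\Phi y$. That of $x^\top(F\Omega)^\top F\Omega y$ is at least $n_k(x^\top\widehat\Phi x)(y^\top\widehat\Phi y)$. The two unconditional standard deviations are thus at least $c_Ms$ and $c_Ms\eps$. By the Gaussian Poincar\'e inequality, \eqref{eq:grad} and \eqref{eq:badrem}, the standard deviations of $x^\top f_2y$ and $x^\top f_3y$ are $O(s\eps)$ and $O(s\eps^2)$. For $\eps$ small in terms of $M$, (f) follows.\qed

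\subsection{Proof of Lemma \ref{lem:det}}

Let $\eta^2=\tau^2\theta$, $\Pi=I-UU^\top$ and $\widetilde\La=I-\sum_kw_k\tP_k$. By Cauchy--Schwarz,
\[
|x^\top Jy|\le\sum_kw_k|Q_kx|\,\op{\Delta_k}\,|y|\le\eta\,|\La^{1/2}x|\,|y| .
\]
Hence $\op G\le\eta$, and $F=\La^{-1}J$ has $\op F\le\tau$. Since $\Pi J=J$, completing the square gives
\begin{equation}\label{eq:square}
\widetilde\La=(I-F)^\top\La(I-F)+D,\qquad D=N-G^\top G-\sum_kw_kQ_k\Delta_kQ_k .
\end{equation}
By \eqref{eq:id}, $\op D\le3\eta^2$. Note that $X_1=FU$ and $X_2=-\La^{-1}DU$.

\emph{The invariant subspace.} For $Z$ with $U^\top Z=0$ and $\op Z\le6\eta^2$, put
\[
Y=\La^{-1}Z,\qquad X=(I-F)^{-1}(FU+Y),\qquad R=D(U+X)-F^\top Z .
\]
For small $c_1$ we have $U^\top X=0$, $\op X\le2\tau$ and $\op R\le4\eta^2$. Since $(I-F)(U+X)=U+Y$, \eqref{eq:square} gives $\widetilde\La(U+X)=Z+R$. The map $Z\mapsto XU^\top R-\Pi R$ sends the ball into itself. The maps $Z\mapsto X$ and $Z\mapsto R$ have Lipschitz constants at most $2/\theta$ and $\tau+6\tau^2$, so this map has Lipschitz constant $O(\tau)$. At its fixed point,
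\[
\widetilde\La(U+X)=(U+X)U^\top R .
\]
The eigenvalues of $\widetilde\La$ on $\spn(U+X)$ therefore have modulus at most $4\tau^2\theta$.

The other eigenvalues are those of $(\Pi-XU^\top)\widetilde\La$ on $\spn(U)^\perp$. For a complex unit vector $x$ in that space, $\eta\le\tau|\La^{1/2}x|$ and $|U^\top\widetilde\La x|\le\eta|\La^{1/2}x|+\eta^2$. Hence
\[
\operatorname{Re}\bar x^\top(\Pi-XU^\top)\widetilde\La x\ge|\La^{1/2}x|^2-(2+2\tau)\big(\eta|\La^{1/2}x|+\eta^2\big)\ge\theta/2 .
\]
This proves the separation. In the real case the fixed point is real.

\emph{The expansion.} Multiplying the fixed-point equation by $\La^{-1}$ gives
\[
Y=X_2+\La^{-1}(XU^\top R-DX)+\La^{-1}J^\top Y .
\]
Since $X=X_1+FX+Y$, we get $\op Y\le\op{X_1}+2\op X$ and
\[
\op{X-X_1-X_2}\le(\tau+7\tau^2)\op X+\op{\La^{-1}J^\top Y}.
\]
Now $\op{\La Y}\le6\tau^2\theta$ and $\op{\La^{1/2}Y}^2\le\op Y\op{\La Y}$. Therefore
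\[
\op{\La^{-1}J^\top Y}\le\xi\op{\Theta Y}\le\xi\big(\tau\sqrt{6v\op Y}+6\tau^2v\big)\lesssim\tau\big\{\op Y+(1+\xi^2)v\big\}.
\]
Absorbing the multiple of $\tau\op{X-X_1-X_2}$ into the left side gives \eqref{eq:expansion}.\qed

\subsection{Proof of Lemma \ref{lem:mom}}

Only independence, \eqref{eq:id} and Lemma~\ref{lem:one}(a)--(d) are used. In the complex case, Lemma~\ref{lem:gauss} is applied to real and imaginary parts. Let $q=4p$. A superscript $g$ or $b$ on $J,G,N$ means that $\Delta_k$ is replaced by $\Delta_k^g$ or $\Delta_k^b$. Put $\nu=\fro{\La^{-1}}+\sqrt{r+p}/\theta$. By \eqref{eq:basic},
\begin{equation}\label{eq:nu}
\alpha\nu\le2v,\qquad\nu\lesssim\frac{\sqrt n}\theta,\qquad\frac{a\nu^2}n\le\alpha\nu\cdot\frac\nu{\sqrt n}\lesssim\frac v\theta .
\end{equation}

\emph{Linear terms.} Let $T_1,T_2$ be deterministic real matrices. The summands of $J^b$ are independent and have symmetric laws. The Khintchine--Kahane inequality in the Frobenius norm, Minkowski's inequality and $s_k^3\le s_k/n$ give
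\begin{equation}\label{eq:Jb}
\Lq{T_1J^b}q\lesssim\sqrt q\,\Big(\sum_kw_k^2\fro{T_1Q_k}^2s_k^6\Big)^{1/2}\lesssim n^{-1/2}\fro{T_1S^{1/2}} .
\end{equation}
The matrix $J^g$ is centered, and by (c),
\begin{equation}\label{eq:gradJ}
|\nabla(x^\top J^gy)|^2\lesssim\sum_kw_k^2s_k^2|Q_kx|^2|y|^2=|S^{1/2}x|^2|y|^2 .
\end{equation}
Lemma~\ref{lem:gauss} and \eqref{eq:Jb} yield
\begin{equation}\label{eq:J}
\Lq{T_1JT_2}q+\Lq{T_1J^gT_2}q\lesssim\fro{T_1S^{1/2}}\op{T_2}+\op{T_1S^{1/2}}\big(\fro{T_2}+\sqrt p\,\op{T_2}\big).
\end{equation}
The choice $(T_1,T_2)=(\La^{-1},U)$ gives $\Lq{X_1}q\lesssim v$. Since $\op{\La^{-1/2}S^{1/2}}^2\le a/n$, the choice $(\La^{-1/2},I)$ gives
\begin{equation}\label{eq:G}
\Lq Gq+\Lq{G^g}q\lesssim\sqrt a,\qquad\Lq{G^b}q\lesssim\sqrt{a/n}.
\end{equation}
Next, $\Theta^{-2}\preceq(\theta/v)^2\La^{-2}$ gives $\fro{\Theta^{-1}S^{1/2}}\le\theta$, and $\Theta^{-2}\preceq(\theta/v)\La^{-1}$ gives $\op{\Theta^{-1}S^{1/2}}^2\le\theta a/(nv)$. So the choice $(\Theta^{-1},\La^{-1})$ and \eqref{eq:nu} give
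\[
\Lq\xi q\lesssim1+\Big(\frac{\theta a\nu^2}{nv}\Big)^{1/2}\lesssim1 .
\]

\emph{The quadratic term.} By \eqref{eq:gradJ}, $|\nabla(x^\top G^gy)|\lesssim\sqrt{a/n}\,|x||y|$. The product rule and (c) give
\[
\big|\nabla\{x^\top(G^{g\top}G^g-N^g)y\}\big|\lesssim\ell\,|x||y|,\qquad\ell=\sqrt{a/n}\,\op{G^g}+\Big(\sum_kw_k^2s_k^2\zeta_k^2\Big)^{1/2}.
\]
Here $\Lq\ell q\lesssim a/\sqrt n+\alpha\le2\alpha$. By Lemma~\ref{lem:gauss}, the centered version of $\La^{-1}(G^{g\top}G^g-N^g)U$ has $L^q$ norm $O(\alpha\nu)=O(v)$. Two pieces remain. By \eqref{eq:G},
\[
\Lq{\La^{-1}(G^\top G-G^{g\top}G^g)}{2p}\le\frac{\Lq{G^b}q(\Lq Gq+\Lq{G^g}q)}\theta\lesssim\frac a{\theta\sqrt n}\le\frac\alpha\theta\le v .
\]
By symmetrization and the Khintchine--Kahane inequality,
\[
\Lq{\La^{-1}(N^b-\EE N^b)}q\lesssim\sqrt q\,\fro{\La^{-1}}\Big(\sum_kw_k^2s_k^6\Big)^{1/2}\lesssim\alpha\fro{\La^{-1}}\le v .
\]
Hence $\Lq{X_2-\EE X_2}{2p}\lesssim v$.

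\emph{The conditional mean.} Replace $E_k$ by $O_kE_k$, where the $O_k$ are independent and uniform among orthogonal matrices with $O_kP_k=P_k$. This preserves the law of the data and fixes each $L_k$. It multiplies $Q_k\Delta_kP_k$ on the left by $O_k$. We have $\EE O_kQ_k=0$ and $\EE\,Q_kO_k^\top\La^{-1}O_kQ_k=n_k^{-1}\tr(Q_k\La^{-1})Q_k$. By \eqref{eq:id}, the average of $G^\top G$ over the $O_k$ equals $\sum_kw_kh_k(L_k-L_k^2)$. This proves \eqref{eq:mean}.

\emph{The variable $\tau$.} Minkowski's inequality and (a) give $\Lq\tau{2p}\lesssim\rho$. Also by (a), $\op{\Delta_k}^2\le Cs_k^2(n+t_k)$ for independent $t_k\ge0$ with $\PP(t_k>t)\le e^{-t}$. Thus
\[
\tau^2\le2C\rho^2+\frac C\theta\sum_kw_ks_k^2(t_k-\EE t_k).
\]
By Bernstein's inequality, the sum has $L^p$ norm at most $Cp(\sum_kw_k^2s_k^4)^{1/2}=Cp\alpha/\sqrt n\lesssim\alpha$. Choose $c_0$ so that $2Cc_0^2\le c_1^2/2$. Markov's inequality then gives $\PP(\tau>c_1)^{1/p}\lesssim\alpha/\theta\le v$.\qed

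\subsection{Proof of Lemma \ref{lem:complex}}

Stack $E$ and $E'$ into a $2n\times d$ matrix $\mathsf E$, and let $T=[I\ \ \mathrm iI]$. Then $\check E=E+\mathrm iE'=T\mathsf E$ and $TT^\top=0$. In Section~\ref{pf:one}, take
\[
Z_1=\frac{\check ER}\lambda,\qquad Z_2=\frac{\check E\check E^\top}{\lambda^2}=\frac{T(\mathsf E\mathsf E^\top-dI)T^\top}{\lambda^2},\qquad\zeta=\frac{\op{\mathsf ER}}\lambda+\frac{\op{\mathsf E\mathsf E^\top-dI}}{\lambda^2}.
\]
Then $\op Z\le2\zeta$, and $\check A\check A^\top/\lambda^2$ equals the right side of \eqref{eq:block}. Where $\chi\ne0$ we have $\op Z\le c_2/3$, so $\check P_k$ is given by \eqref{eq:proj}. Everywhere, $\check P_k$ is symmetric and idempotent, and $\op\Delta\le3$. The proofs of (a)--(d) now apply with $\mathsf E$ in place of $E$, where $O$ acts on both $E$ and $E'$.

For $|t|=1$, the map $\check E\mapsto t\check E$ multiplies $\mathsf E$ on the left by an orthogonal matrix. It preserves $\chi$ and the law of $\check E$, and sends $Z$ to $(tZ_1,t^2Z_2)$. Where $\chi\ne0$, the function $t\mapsto L(\Omega,tZ_1,t^2Z_2)^j$ is holomorphic for $|t|<3/2$ and vanishes at $0$. Its average over the unit circle is zero, so $\EE\chi L^j=0$ for $j=1,2$. Part (b) bounds $\EE(1-\chi)L^j$.\qed

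\subsection{Proof of Lemma \ref{lem:hell}}

The left side is at most half the integral of the square root of the Fisher information along the path. So it suffices to bound that information by $Cs^{-2}\fro{\dot P}^2$.

Choose the basis so that $\dot{\bar U}=\dot P\bar U$. Then $\bar U^\top\dot{\bar U}=0$. The posterior of $R$ given the observation $A$ depends only on $\bar U^\top A$; let $\bar R$ be its mean. The score is $\lambda\langle\dot{\bar U}^\top E,\bar R^\top\rangle$, and $\dot{\bar U}^\top E$ is independent of $\bar U^\top A$. By orthogonal invariance, $\EE\bar R^\top\bar R=\gamma I$ for some $\gamma\le1$. The Fisher information is therefore $\lambda^2\gamma\fro{\dot{\bar U}}^2$. Since $\lambda^2\min(1,3\lambda^2/d)\lesssim s^{-2}$, it remains to show that $\gamma\le3\lambda^2/d$.

We use the Gaussian comparison of \citet{mp}. A standard Gaussian $d\times m$ matrix can be written as $H=R(H^\top H)^{1/2}$ with independent factors, so $\EE[H\mid R]=bR$. Here $b=\EE\sqrt x$ for a uniformly chosen eigenvalue $x$ of $H^\top H$. As $\EE x=d$ and $\EE x^2=d(d+m+1)\le3d^2$, H\"older's inequality gives $b^2\ge d/3$. By Jensen's inequality,
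\[
\log\EE e^{\langle T,R\rangle}\le\frac{3\fro T^2}{2d}\qquad\text{for every }T\in\RR^{d\times m}.
\]
The variational formula for relative entropy, with $T=d\bar R/3$, shows that the relative entropy of the posterior with respect to the prior is at least $d\fro{\bar R}^2/6$. The mean of this relative entropy is the mutual information between $R$ and $A$. That is at most the mean divergence of the law of $A$ given $R$ from pure noise, namely $\lambda^2m/2$. Hence $dm\gamma/6\le\lambda^2m/2$.\qed

\section{Technical Lemma}\label{sec:tech}

\begin{lemma}\label{lem:gauss}
Let $f$ be a bounded Lipschitz function of a standard Gaussian vector $g$, taking values in real matrices. Let $T_1,T_2$ be deterministic. Suppose that, almost everywhere, $|\nabla(x^\top fy)|\le\ell(g)\,|T_1x|\,|T_2y|$ for all $x,y$. Then for $q\ge2$,
\[
\Lq{f-\EE f}q\lesssim\Lq\ell q\big(\fro{T_1}\op{T_2}+\op{T_1}\fro{T_2}+\sqrt q\,\op{T_1}\op{T_2}\big).
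\]
\end{lemma}

\begin{proof}
Let $g'$ be an independent copy of $g$. The Maurey--Pisier inequality \citep[Theorem 2.2]{pisier} states that $\EE\varphi(f-\EE f)\le\EE\varphi\big(\frac\pi2f'(g)g'\big)$ for every convex $\varphi$. Take $\varphi=\op\cdot^q$ and condition on $g$. On pairs of unit vectors, the Gaussian process $x^\top\{f'(g)g'\}y$ has increments dominated in $L^2$ by those of
\[
\sqrt2\,\ell\,\big(\op{T_2}\langle g_1,T_1x\rangle+\op{T_1}\langle g_2,T_2y\rangle\big),
\]
where $g_1,g_2$ are independent standard Gaussian vectors. By the Sudakov--Fernique inequality, its expected supremum is at most $\sqrt2\,\ell(\fro{T_1}\op{T_2}+\op{T_1}\fro{T_2})$. Its standard deviations are at most $\ell\op{T_1}\op{T_2}$, so Gaussian concentration adds $C\sqrt q\,\ell\op{T_1}\op{T_2}$ in $L^q$. Integrating over $g$ completes the proof.
\end{proof}

\end{document}
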